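# A short proof of Chatterjee's theorem on estimation in spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee proved that the maximum pseudolikelihood estimator of the inverse temperature of an Ising model is $\sqrt N$-consistent if the coupling matrix has bounded operator norm and the free energy stays positive. We give a proof of about one page, using Taylor's formula and the inequalities of Cauchy–Schwarz, Jensen and Chebyshev. The main observation is that the score, viewed as a function on $\mathbb R^N$, has a bounded Hessian. The proof also gives Chatterjee's finite-sample bound with a smaller constant. In a separate section, the method gives the rate $(\log Z)^{-1/2}$, where $Z$ is the normalized partition function, under the operator norm condition alone.

## 1. Introduction

### Setting

Let $J$ be a nonzero real symmetric $N\times N$ matrix with zero diagonal, and let $\beta>0$. We observe one sample $\sigma\in\{-1,1\}^N$ from
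$$
\mathbb P(\sigma=\tau)=2^{-N}e^{\beta H(\tau)-N\psi},\qquad H(\tau)=\tfrac12\,\tau\cdot J\tau,
$$
where $\psi=\psi_N(\beta)$ normalizes the measure. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. Under the uniform measure, $H$ is nonconstant and has mean zero. Also $H\le N\|J\|/2$. Hence
$$
0<\psi\le \beta\|J\|/2. \tag{1}
$$

Let $m=J\sigma$ be the vector of local fields. The field $m_i$ does not depend on $\sigma_i$, and the conditional mean of $\sigma_i$ given the other spins is $\tanh(\beta m_i)$. The pseudolikelihood score and Besag's estimator [1] are
$$
S(x)=\sum_{i=1}^N m_i\bigl(\sigma_i-\tanh(xm_i)\bigr),\qquad
\hat\beta=\inf\{x\ge0:S(x)=0\},
$$
with $\inf\emptyset=\infty$.

**Chatterjee's theorem** ([3, Theorem 1.1]). *Fix $\beta>0$ and a sequence of matrices $J^N$ such that*

*(a) $\sup_N\|J^N\|<\infty$, and*

*(b) $\liminf_N\psi_N(\beta)>0$.*

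*Then $\hat\beta_N-\beta=O_{\mathbb P}(N^{-1/2})$.*

We prove it in the following finite-sample form, with the convention $e^{-\infty}=0$.

**Theorem 1.** *Put $b=\beta\|J\|$ and $\lambda=2\beta\|J\|^2/\psi$. For every $\varepsilon>0$,*
$$
\mathbb P\bigl(|e^{-\lambda\hat\beta}-e^{-\lambda\beta}|>\varepsilon\bigr)
\le e^{-N\psi/2}+\frac{24\,b^6(1+b)}{\psi^6N\varepsilon^2}.
$$

### Previous proofs

The known proofs show that $S(\beta)$ is small, that $H(\sigma)$ is large, and that $S$ is therefore steep.

- Chatterjee [3] bounds $\mathbb E S(\beta)^2$ using an exchangeable pair. He expands the increment of the score into three terms and estimates them using both $J$ and its entrywise square $(J_{ij}^2)$. Five more lemmas invert the score. They use a correlation inequality, an auxiliary temperature, the Paley–Zygmund inequality and a truncation of the local fields.
- Bhattacharya and Mukherjee [2] and Mukherjee, Son and Bhattacharya [7] recover the theorem from more general results. Both use a second moment bound for the score and a truncation argument for its slope.
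- Chen, Sen and Wu [4, Lemma 2.1] replace the exchangeable pair by a cavity argument. They expand the second moment over pairs of sites, Taylor-expand the pair terms, and control the remainders through $(J_{ij}^2)$.

The simplest earlier proof I know is obtained by combining the score bound of [3] or [4] with an exponential tail bound for $H$ and a truncation argument.

### What is new

We keep this outline and replace both of its technical parts.

1. **The score.** We treat the whole score as one smooth function on $\mathbb R^N$. Its Hessian is $2J-JDJ$, with $D$ a bounded diagonal matrix. This controls all its discrete derivatives at once. No exchangeable pair, expansion over pairs of sites, or entrywise square is needed.
2. **The slope.** One line of Cauchy–Schwarz and Jensen bounds the slope at every $x\ge0$. No truncation or counting of sites is needed.

The other ingredients are not new. Identity (2) below is the leave-one-out form of Chatterjee's Stein identity, and the device of setting one spin to zero appears in [4, 6]. The bound on $H$ is a standard change of measure; compare [2, 5, 7].

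Section 2 contains the entire proof and uses no result from these papers. Section 3 is a supplement that removes condition (b).

## 2. The proof

### Proof of Theorem 1

Replacing $(J,\beta)$ by $(J/\|J\|,\beta\|J\|)$ leaves $\mathbb P$, $\psi$, $b$, $\lambda\beta$ and $\lambda\hat\beta$ unchanged. So assume $\|J\|=1$. Then $\|m\|^2\le N$. Put $c=\psi/\beta$, so that $\lambda=2/c$.

**Step 1: the score is small.** Let $\sigma^i$ be $\sigma$ with its $i$th coordinate replaced by $0$. For $f:\mathbb R^N\to\mathbb R$, let $\Delta f$ be the vector with entries $\Delta_if=f(\sigma)-f(\sigma^i)$.

The variable $a_i=\sigma_i-\tanh(\beta m_i)\in[-2,2]$ has mean zero given the other spins, and those spins determine $m_if(\sigma^i)$. Hence
$$
\mathbb E[S(\beta)f(\sigma)]=\sum_i\mathbb E[a_im_i\,\Delta_if]
\le 2\,\mathbb E\bigl[\|m\|\,\|\Delta f\|\bigr]. \tag{2}
$$
Take for $f$ the score itself:
$$
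f(y)=y\cdot Jy-\sum_i g\bigl((Jy)_i\bigr),\qquad g(u)=u\tanh(\beta u). \tag{3}
$$
Then $f(\sigma)=S(\beta)$ and $\nabla f(0)=0$. With $v=\beta u$,
$$
|g''(u)|=2\beta\,\frac{|1-v\tanh v|}{\cosh^2v}\le2\beta\,\frac{1+v^2}{\cosh^2v}\le2\beta .
$$
So the Hessian $\nabla^2f(y)=2J-J\,\mathrm{diag}\bigl(g''((Jy)_i)\bigr)J$ has norm at most $L=2+2\beta$ everywhere.

It follows that $\|\nabla f(\sigma)\|\le L\sqrt N$, and Taylor's formula gives $|\Delta_if|\le|\partial_if(\sigma)|+L/2$. Thus $\|\Delta f\|\le\frac32L\sqrt N$, and (2) yields
$$
\mathbb E S(\beta)^2\le 6(1+\beta)N. \tag{4}
$$

**Step 2: the energy is large.** A configuration with $2H\le cN$ has probability at most $2^{-N}e^{-N\psi/2}$. Therefore
$$
\mathbb P(2H\le cN)\le e^{-N\psi/2}. \tag{5}
$$

**Step 3: large energy makes the score steep.** Suppose $2H(\sigma)>cN$. Then $M:=\sum_i|m_i|\ge 2H>cN$. We apply, in turn, the bound $\cosh v\le e^{|v|}$, Cauchy–Schwarz, and Jensen's inequality with weights $|m_i|/M$. For all $x\ge0$,
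$$
-S'(x)=\sum_i\frac{m_i^2}{\cosh^2(xm_i)}
\ge\frac1N\Bigl(\sum_i|m_i|e^{-x|m_i|}\Bigr)^2
\ge\frac{M^2}{N}e^{-2x\|m\|^2/M}
\ge c^2Ne^{-\lambda x}.
$$
The function $S$ extends continuously to $[0,\infty]$, with $S(0)=2H>0$ and $S(\infty)=2H-M\le0$. So $S(\hat\beta)=0$, even if $\hat\beta=\infty$. Integrating between $\beta$ and $\hat\beta$ gives
$$
|S(\beta)|\ge\tfrac12c^3N\,|e^{-\lambda\hat\beta}-e^{-\lambda\beta}|.
$$

By (5), Chebyshev's inequality and (4), the probability in the theorem is at most
$$
e^{-N\psi/2}+\mathbb P\bigl(|S(\beta)|>\tfrac12c^3N\varepsilon\bigr)
\le e^{-N\psi/2}+\frac{24(1+\beta)}{c^6N\varepsilon^2}.\qquad\blacksquare
$$

### Proof of Chatterjee's theorem

Under (a) and (b), Theorem 1 gives
$$
e^{-\lambda_N\hat\beta_N}=e^{-\lambda_N\beta}+O_{\mathbb P}(N^{-1/2}).
$$
By (a), (b) and (1), the numbers $\lambda_N$ eventually lie in a compact subset of $(0,\infty)$. Taking logarithms gives $\hat\beta_N-\beta=O_{\mathbb P}(N^{-1/2})$. $\blacksquare$

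### Comparison of constants

Let $\gamma=\max(b,1)$ and $0<\varepsilon<1$. Chatterjee's finite-sample result [3, Theorem 2.1] states that
$$
\mathbb P\bigl(|\tanh(4\lambda\hat\beta)-\tanh(4\lambda\beta)|>\varepsilon\bigr)\le\frac K{N\varepsilon^2},
\qquad K=\frac{8\gamma^2}{\psi^3}+\frac{2^{30}\gamma^{12}}{9\psi^{10}}.
$$
This also follows from Theorem 1. Indeed, $\tanh(4\lambda x)=(1-u^8)/(1+u^8)$ is a $16$-Lipschitz function of $u=e^{-\lambda x}\in[0,1]$. Apply Theorem 1 with $\varepsilon/16$ and use $e^{-N\psi/2}\le2/(N\psi)$. This gives the same inequality with $K$ replaced by
$$
K'=\frac2\psi+\frac{2^{14}\gamma^7}{\psi^6}.
$$
Since $\psi\le\gamma$ and $\gamma\ge1$, we have $K'<K$.

Likewise, undoing the normalization in (4) gives
$$
\mathbb E\bigl(S(\beta)/N\bigr)^2\le\frac{6\|J\|^2+6\beta\|J\|^3}{N}.
$$
This is the bound of [3, Lemma 1.2] without its term $2\beta^2\|J\|^4/N$.

## 3. Supplement: removing condition (b)

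Nothing in this section is needed above. Write $F=N\psi$ for the log-partition function.

**Theorem 2.** *For every $\gamma\ge1$ there is a constant $C(\gamma)$ such that, whenever $\beta\|J\|\le\gamma$ and $0<\delta\le1$,*
$$
\mathbb P\bigl(|\hat\beta-\beta|\ge\delta\beta\bigr)\le\frac{C(\gamma)}{\delta^2F}.
$$
*In particular, for fixed $\beta>0$, condition (a) and $F_N\to\infty$ imply $\hat\beta_N-\beta=O_{\mathbb P}(F_N^{-1/2})$.*

Bhattacharya and Mukherjee [2, Theorem 2.1] obtain this rate when $F_N$ has the same order throughout a neighborhood of $\beta$. They also impose conditions on the large local fields and on $\sum J_{ij}^2$.

Dagan, Daskalakis, Dikkala and Kandiros [5, Section 2.4] obtain it up to a factor $\log\log N$, with better dependence on the failure probability than ours. They assume that $\max_i\sum_j|J_{ij}|$ is bounded, which excludes the Sherrington–Kirkpatrick model.

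To my knowledge, the statement under the operator norm condition alone is new. Some growth of $F_N$ is necessary: if (a) holds and $F_N(\beta)$ is bounded, then no estimator is consistent on $[0,\beta]$ [2, Theorem 2.3].

**Proof.** Rescale so that $\beta=1$ and $\|J\|\le\gamma$. Taking $C(\gamma)\ge1$, we may assume $F\ge1$. The symbol $\lesssim$ hides constants depending only on $\gamma$, and $\mathbb E_0$ denotes expectation under the uniform measure. Keep $f$ and $g$ from (3), and put
$$
r_i=\sum_jJ_{ij}^2\le\gamma^2,\qquad \Phi=\sum_ir_i,\qquad U(y)=F+\|Jy\|^2.
$$
We abbreviate $U=U(\sigma)$ and $S=S(1)$.

**Step 0: $\Phi\le43\gamma^2F$.** We use the usual mean-field lower bound on a subset of the spins. Averaging over all subsets shows that some $I\subset\{1,\dots,N\}$ satisfies
$$
\sum_{i\in I,\,j\notin I}J_{ij}^2\ge\Phi/4.
$$
For $i\in I$, put $t_i=(2\gamma)^{-1}\sum_{j\notin I}J_{ij}\sigma_j$ and $\mu_i=\tanh t_i$. Then
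$$
H=H_{\rm out}+2\gamma\,t\cdot\sigma_I+\tfrac12\sigma_I\cdot J_I\sigma_I,
$$
where $J_I$ is the principal submatrix on $I$ and $H_{\rm out}$ is the energy of the spins outside $I$.

Condition on those outside spins, and tilt the uniform law of $\sigma_I$ by $e^{t\cdot\sigma_I}$. The tilted law is a product measure with mean $\mu$, and its normalizing constant is $\prod_i\cosh t_i\ge1$. Jensen's inequality under this law gives
$$
\log\mathbb E_0[e^H\mid\sigma_{I^c}]
\ge H_{\rm out}+(2\gamma-1)\,t\cdot\mu-\tfrac\gamma2\|\mu\|^2
\ge H_{\rm out}+\tfrac12\sum_{i\in I}g(t_i),
$$
because $\|\mu\|^2\le t\cdot\mu=\sum_{i\in I}g(t_i)$ and $\gamma\ge1$.

Let $s_i=\mathbb E_0t_i^2\le1/4$. We have $g(t)\ge t^2-t^4/3$ and $\mathbb E_0t_i^4\le3s_i^2$. Hence $\mathbb E_0g(t_i)\ge s_i-s_i^2\ge3s_i/4$. Since $\mathbb E_0H_{\rm out}=0$, a second use of Jensen's inequality gives
$$
F\ge\frac38\sum_{i\in I}s_i\ge\frac{3\Phi}{128\gamma^2}.
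$$

**Step 1: $\mathbb E[S^2/U]\lesssim1$.** We have $\nabla f(\sigma)=2m-Jg'(m)$, with $g'$ applied coordinatewise, and $\nabla U(\sigma)=2Jm$. Since $|g'(u)|\le2|u|$, both gradients have norm $\lesssim\|m\|$.

Also $|\partial_i^2f|\le2r_i$ and $|\partial_i^2U|\le2r_i$ everywhere, and $\sum_i r_i^2\le\gamma^2\Phi\lesssim F$. Taylor's formula therefore gives
$$
\|\Delta f\|+\|\Delta U\|\lesssim\sqrt U.
$$
Since $\|J\sigma-J\sigma^i\|\le\gamma$ and $F\ge1$, we have $U\lesssim U(\sigma^i)$. Now apply (2) to the function $f/U$, using
$$
\Delta_i(f/U)=\frac{\Delta_if-(S/U)\,\Delta_iU}{U(\sigma^i)}.
$$
Because $\|m\|\le\sqrt U$ and $U\ge1$, we obtain
$$
\mathbb E[S^2/U]\lesssim1+\mathbb E[|S|/U]\le1+\sqrt{\mathbb E[S^2/U]}.
$$
Hence $\mathbb E[S^2/U]\lesssim1$.

**Step 2: the energy.** Let $\eta=1/(400\gamma^2)$, and let $G$ be a standard Gaussian vector in $\mathbb R^N$. Gaussian linearization, as in standard proofs of the Hanson–Wright inequality [8], gives
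$$
\mathbb E_0e^{\eta\|m\|^2}
=\mathbb E_G\prod_i\cosh\bigl(\sqrt{2\eta}\,(JG)_i\bigr)
\le\mathbb E_Ge^{\eta\|JG\|^2}
=\det(\mathrm{Id}-2\eta J^2)^{-1/2}.
$$
Since $-\log(1-s)\le2s$ for $0\le s\le1/2$, the right side is at most $e^{2\eta\Phi}$. By Step 0 this is at most $e^{F/4}$. The density of $\mathbb P$ with respect to the uniform measure is $e^{H-F}$, so
$$
\mathbb P\bigl(2H\le F+2\eta\|m\|^2\bigr)\le e^{-F/2}\,\mathbb E_0e^{\eta\|m\|^2}\le e^{-F/4}. \tag{6}
$$

**Step 3: the slope.** Put $W=\sum_im_i^2/\cosh^2(2m_i)$, so that $-S'(x)\ge W$ on $[0,2]$. Let $\kappa=\cosh^2(2/\eta)$. Using $g(u)\le|u|$ for $|u|\ge1/\eta$, and $g(u)\le u^2$ otherwise, we get
$$
g(u)\le\eta u^2+\kappa\,\frac{u^2}{\cosh^2(2u)}.
$$
Therefore
$$
2H=S+\sum_ig(m_i)\le S+\eta\|m\|^2+\kappa W.
$$
Outside the event in (6), it follows that $S+\kappa W>F+\eta\|m\|^2\ge\eta U$.

Suppose in addition that $|S|<\delta\eta U/(2\kappa)$. Then $\kappa W>\eta U/2$, and so $|S|<\delta W$. This forces $S(1-\delta)>0>S(1+\delta)$, and hence $|\hat\beta-1|<\delta$.

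Finally, $U\ge F$, so Markov's inequality and Step 1 give
$$
\mathbb P(|\hat\beta-1|\ge\delta)
\le e^{-F/4}+\mathbb P\Bigl(\frac{S^2}U\ge\frac{\delta^2\eta^2F}{4\kappa^2}\Bigr)
\lesssim\frac1{\delta^2F}.\qquad\blacksquare
$$
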